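\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\ckr}{\mathrm{ckr}}

\begin{document}

\title{\bf A Quadratic Lower Bound on Kernels for the Multiterminal Cut
  Problem, and When It Is Attained}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The \emph{multiterminal cut} problem asks whether $p$ terminals of a
  graph can be separated from one another by removing edges of total
  weight at most $k$.  A kernel with $O(k^6)$ edges was found very
  recently, and to our knowledge no superlinear lower bound was known.
  We show that, unless $\mathrm{NP}=\mathrm{coNP}$, the problem cannot
  be compressed to $O(k^{2-\varepsilon})$ bits, even for three
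  terminals.  The bound holds already when $k$ equals the value of the
  simplex relaxation of C\u{a}linescu, Karloff, and Rabani.  For such
  instances the exponent $2$ is exact for every fixed $p\ge 3$: we give
  a deterministic kernel with at most $4pk^2$ edges.  If $k$ exceeds the
  value of the relaxation by $g$, we obtain for fixed $p$ a randomized
  kernel with $k^2\cdot((g+1)\log k)^{O(1)}$ edges.  The lower bound
  rests on Sperner's lemma, and the kernels on the flows in an optimal
  dual solution.  We also prove, unconditionally, that storing the
  minimum three-way cut values of a graph with total terminal degree
  $\kappa$ takes $\Omega(\kappa^2)$ bits.
\end{abstract}

\section{Introduction}

Two vertices of a graph can be separated optimally by one maximum flow
computation \cite{ff}.  For three vertices the task is already NP-hard,
as Dahlhaus et al.~\cite{dahlhaus} showed.  With $p$ vertices, called
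terminals, it is known as \textsc{multiterminal cut}, as \textsc{edge
multiway cut}, or, when $p$ is fixed, as \textsc{$p$-terminal cut}.  The
best approximation algorithms for it round the \emph{simplex relaxation}
of C\u{a}linescu, Karloff, and Rabani \cite{ckr}, whose value we denote
by $\ckr$.

Marx \cite{marx06} proved the problem fixed-parameter tractable in the
cut size $k$.  The dependence on $k$ was lowered to $4^k$ by Chen et
al.~\cite{chen}, to $2^k$ by Xiao \cite{xiao}, and to $1.84^k$ by Cao,
Chen, and Fan \cite{ccf}.  The last algorithm measures how much the
minimum isolating cut of a terminal grows when a vertex is merged into
that terminal, and its authors suggested that this might be useful for
kernelization.  A \emph{kernel} is an equivalent instance, computed in
polynomial time, whose size is bounded by a function of $k$.  A
\emph{compression} may output an instance of any fixed language.

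Whether the problem has a polynomial kernel was open for more than a
decade.  Kratsch and Wahlstr\"om \cite{kw} obtained $O(k^{p+1})$ edges
for fixed $p$.  For arbitrary $p$, quasipolynomial bounds were given by
Wahlstr\"om \cite{wahlstrom} and by Eiben, Sharma, and Wahlstr\"om
\cite{esw}, and Sheng and Xiao \cite{sx} have now reached $O(k^6)$
edges.  The next question is the true exponent.  The vertex deletion
version contains \textsc{vertex cover} and inherits its quadratic lower
bound \cite{dvm}.  For the edge version we know of no earlier result
that excludes even a linear kernel.  Our main result does so.

\begin{theorem}\label{thm:lower}
  Unless $\mathrm{NP}=\mathrm{coNP}$, there is no $\varepsilon>0$ for
  which \textsc{$3$-terminal cut} has a deterministic compression with
  $O(k^{2-\varepsilon})$ bits.  This holds even for instances with
  $k=\ckr$.
\end{theorem}

The proof also shows that it is NP-hard to decide whether the simplex
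relaxation has an integral optimum.  The algorithms of
\cite{xiao,cygan,ccf} are exponential only in the excess of $k$ over
half the total size of the minimum isolating cuts.  That lower bound
therefore cannot be replaced by $\ckr$ unless $\mathrm{P}=\mathrm{NP}$.
For kernelization, in contrast, the relaxation is useful: on the
instances of Theorem~\ref{thm:lower} it gives a matching upper bound.

\begin{theorem}\label{thm:tight}
  Instances of \textsc{multiterminal cut} with $k\le\ckr$ have a
  deterministic kernel with at most $4pk^2$ edges.
\end{theorem}

As one may assume $p\le 2k$, this is $O(k^3)$ for any number of
terminals.  For fixed $p$, the kernel grows only polynomially with the
\emph{gap} $g=\max\{0,k-\ckr\}$.

\begin{theorem}\label{thm:gap}
  For each fixed $p$, \textsc{$p$-terminal cut} has a randomized kernel
  with $O\big(k^2(g+1)^p\log^{2p-1}k\big)$ edges.  It preserves a
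  negative answer always, and a positive answer with probability at
  least $2/3$.
\end{theorem}

In particular, $k^{2+o(1)}$ edges suffice when $g=k^{o(1)}$.

The kernels of \cite{wahlstrom,sx} come from \emph{multicut-mimicking
networks}, which are unweighted multigraphs preserving the minimum cut
value for every partition of the terminals.  For these our construction
needs no complexity assumption.

\begin{theorem}\label{thm:bits}
  Any encoding of unweighted multigraphs with total terminal degree at
  most $\kappa$ that determines the minimum cut value for every
  partition of the terminals into three classes needs $\Omega(\kappa^2)$
  bits in the worst case.  Hence multicut-mimicking networks may need
  $\Omega(\kappa^2/\log\kappa)$ edges.
\end{theorem}

Related lower bounds are known for two-way cuts with large weights
\cite{kr} and for vertex cuts in digraphs \cite{hlw}.

For the lower bounds we place $m^2$ instances of \textsc{$3$-coloring}
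in the cells of a triangular grid of side $m$.  By Sperner's lemma, the
three parts of any solution meet in some cell, and they can afford to
meet there only if its instance is colorable.  A solution cuts just
$O(m)$ cells.  Triangular grids and Sperner's lemma are familiar from
integrality gaps for this problem \cite{cct,karger,mv}.  Here the
relaxation is tight instead, and its dual makes all meeting points
equally expensive.  Such dual certificates are discrete versions of the
paired calibrations of Lawlor and Morgan \cite{lm}, and they also appear
in primal-dual algorithms for labeling \cite{kt}.

For the upper bounds we extract $O(pk)$ paths from an optimal dual
solution.  Along each path we record where the isolating cut grows, in
the spirit of \cite{ccf}, and this happens at most $2k$ times.  If
$g=0$, the recorded edges contain an optimal solution.  Otherwise they
miss $O(p^2g)$ of its edges.  We recover those with the representative
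sets of \cite{kw} on an expander decomposition, as was done for two-way
cuts in \cite{chalermsook,liu}.

We do not determine the exponent for instances with a large gap.  By
Theorem~\ref{thm:lower} and \cite{kw,sx}, it lies between $2$ and
$\min\{p+1,6\}$.  We leave open whether it is $2$, even for $p=3$.

\section{Preliminaries}\label{sec:pre}

Graphs are undirected unless stated otherwise.  An edge of integer
weight $w$ is treated as $w$ parallel edges.  For disjoint $X,Y\subseteq
V$, let $E(X,Y)$ be the set of edges between them, let
$w(X,Y)=|E(X,Y)|$, and let $d(X)=w(X,V-X)$.  We write $X+v$ for
$X\cup\{v\}$ and $d(v)$ for $d(\{v\})$.  The function $d$ is submodular:
\[
  d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y).
\]

Let $T=\{t_1,\dots,t_p\}$ be the terminals.  A \emph{labeling} is a map
$\ell\colon V\to\{1,\dots,p\}$ with $\ell(t_i)=i$.  Its parts are
$V_i=\ell^{-1}(i)$.  An edge is \emph{crossing} if its ends have
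different labels, and the \emph{size} of $\ell$ is the number of
crossing edges.

\medskip
\fbox{\parbox{0.9\linewidth}{
  \textsc{multiterminal cut} $(G,T,k)$

\begin{tabularx}{\linewidth}{rX}
  \textit{Input:} & a graph $G$ with positive integer edge weights,
  terminals $T$, and an integer $k\ge 0$.\\
  \textit{Question:} & Is there a labeling of size at most $k$?
\end{tabularx}
}}
\medskip

An \emph{isolating cut} for $t_i$ is a set $X$ with $X\cap T=\{t_i\}$,
and its size is $d(X)$.

\begin{theorem}[\cite{dahlhaus}]\label{thm:iso}
  If $X$ is a minimum isolating cut for $t_i$, then some labeling of
  minimum size has $X\subseteq V_i$.
\end{theorem}

A \emph{fractional labeling} gives each vertex $v$ a probability vector
$x_v\in\mathbb{R}^p$, where $x_{t_i}$ is the unit vector $e_i$.  Its
size is $\sum_{uv\in E}\frac12\|x_u-x_v\|_1$, and $\ckr$ is the least
size of a fractional labeling.  Merging vertices, without identifying
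two terminals, decreases neither $\ckr$ nor the minimum size of a
labeling.

An \emph{OR-cross-composition} \cite{bjk} of a language $L$ into a
parameterized problem is a polynomial-time algorithm that maps $t$
strings to one instance, which is positive if and only if one of the
strings is in $L$.  It may assume that the strings are equivalent under
a fixed polynomial-time equivalence relation with polynomially many
classes up to each length.  We use the following case of Theorem~4 of
Fomin and Golovach \cite{fg}, which strengthens the framework of
\cite{dvm,bjk}.

\begin{theorem}[\cite{fg}]\label{thm:fg}
  Suppose that an NP-hard language has an OR-cross-composition into a
  parameterized problem $Q$ that maps $t$ strings of length at most $n$
  to an instance with parameter $\sqrt t\cdot n^{O(1)}$.  If $Q$ has a
  deterministic compression with $O(k^{2-\varepsilon})$ bits for some
  $\varepsilon>0$, then $\mathrm{NP}=\mathrm{coNP}$.
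\end{theorem}

The next three results are needed only for Theorem~\ref{thm:gap}.

\begin{theorem}[\cite{sx}]\label{thm:sx}
  In a graph with total terminal degree $\kappa$, one can in polynomial
  time contract edges between non-terminals so that at most
  $\kappa^6+\kappa$ edges remain and the minimum size of a labeling is
  unchanged.
\end{theorem}

\begin{theorem}[\cite{lr}]\label{thm:lr}
  In an $n$-vertex graph with nonnegative vertex weights $\mu$, the
  minimum of $d(X)/\min\{\mu(X),\mu(V-X)\}$, over the sets $X$ for which
  the denominator is positive, can be approximated within a factor
  $O(\log n)$ in polynomial time, together with a set attaining the
  approximation.
\end{theorem}

In a digraph with a set of source nodes, a set $A$ of nodes is
\emph{linked} if there are $|A|$ node-disjoint paths from the sources to
$A$.  The linked sets form a matroid, called a gammoid.

\begin{theorem}[see \cite{marx09,kw}]\label{thm:gammoid}
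  Given such a digraph and an integer $r$ in unary, one can in
  randomized polynomial time, with exponentially small error
  probability, assign to its nodes vectors of dimension $r$ over a large
  prime field so that a set of nodes has independent vectors if and only
  if it is linked and has size at most $r$.
\end{theorem}

\section{Balanced digraphs}\label{sec:balanced}

In this section and the next, $p=3$, and labels, colors, and coordinate
indices are taken modulo $3$.  We describe a graph by orienting its
edges and giving each arc a color in $\{1,2,3\}$.  Sizes and $\ckr$
always refer to the underlying undirected graph.

\begin{definition}
  Let $\beta_c(v)$ be the number of arcs of color $c$ leaving $v$ minus
  the number entering $v$.  A vertex $v$ is \emph{balanced} if
  $\beta_1(v)=\beta_2(v)=\beta_3(v)$.  A colored digraph $D$ is balanced
  if all its non-terminals are, and we then put
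  \[
    k(D)=\sum_{c=1}^3\beta_c(t_c)+\sum_{v\notin T}\beta_1(v).
  \]
  A fractional labeling \emph{respects} an arc $(u,v)$ of color $c$ if
  $x_{u,b}\le x_{v,b}$ for both $b\ne c$.
\end{definition}

Thus a labeling $\ell$ respects this arc exactly when $\ell(u)=c$ or
$\ell(u)=\ell(v)$.

\begin{lemma}\label{lem:balanced}
  Every fractional labeling of a balanced digraph $D$ has size at least
  $k(D)$, with equality if and only if it respects all arcs.
\end{lemma}
\begin{proof}
  The number $\frac12\|x_u-x_v\|_1$ is the sum of the positive
  coordinates of $x_u-x_v$.  For an arc $(u,v)$ of color $c$ it is
  therefore at least $x_{u,c}-x_{v,c}$, with equality exactly when the
  arc is respected.  Summing over the arcs gives
  \begin{equation}\label{eq:sum}
    \sum_c\ \sum_{(u,v)\text{ of color }c}(x_{u,c}-x_{v,c})
    =\sum_v\sum_c\beta_c(v)\,x_{v,c}=k(D).\qedhere
  \end{equation}
\end{proof}

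For a graph $H$ with at least one vertex and a sign $\tau\in\{+1,-1\}$,
we build a colored digraph $\Gamma_\tau(H)$.  It has three \emph{ports}
$a_1,a_2,a_3$.  Its other vertices are called \emph{inner}, and they
include $V(H)$.
\begin{enumerate}
\item For each edge $uv$ of $H$, with its ends in a fixed order, and
  each $i\in\{1,2,3\}$, put $j=i+1$ and $h=i+2$.  Create inner vertices
  $u',v',z$ with \emph{lists} $\{i,j\}$, $\{i,h\}$, and $\{j,h\}$,
  respectively.  Add arcs $(u,u')$ and $(z,u')$ of color $h$, and arcs
  $(v,v')$ and $(z,v')$ of color $j$.
\item The list of each new vertex $w$ equals $\{c,c+\tau\}$ for a unique
  $c$.  Add a \emph{list arc} $(w,a_c)$ of color $c+\tau$.
\item For each inner vertex $w$ and each color $c$, add $\beta_c(w)+3$
  parallel \emph{feeding arcs} $(a_c,w)$ of color $c$, where
  $\beta_c(w)$ is evaluated after step 2.
\end{enumerate}
After step 2 we have $\beta_c(w)\ge-2$, so every port sends at least one
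feeding arc to every inner vertex.  After step 3 every inner vertex has
$\beta=(-3,-3,-3)$ and is balanced.

There are $N=|V(H)|+9|E(H)|$ inner vertices and $L=3|E(H)|$ list arcs of
each color.  The arcs of step 1 cancel when $\beta_c$ is summed over the
inner vertices, so $a_c$ sends $L+3N$ feeding arcs.  Hence
\begin{equation}\label{eq:ports}
  \beta(a_c)=(L+3N)\,e_c-L\,e_{c+\tau},
  \qquad
  \sum_c\beta(a_c)=(3N,3N,3N).
\end{equation}
These vectors depend on $H$ only through its numbers of vertices and
edges.  We say that labels on the ports \emph{extend} if the inner
vertices can be labeled so that all arcs are respected.

\begin{lemma}\label{lem:gadget}
  The digraph $\Gamma_\tau(H)$ has the following properties.
  \begin{enumerate}
  \item[(a)] If $a_b$ and $a_{b+\tau}$ have label $b$, and $a_{b-\tau}$
    has label $b$ or $b-\tau$, then these labels extend.
  \item[(b)] Three distinct labels on the ports extend if and only if
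    each $a_c$ has label $c$ and $H$ is $3$-colorable.
  \item[(c)] If each $a_c$ has label $c$, then these labels extend
    fractionally.
  \item[(d)] If the labels on the ports extend and $a_b$ has label
    $c\ne b$, then $a_c$ has label $c$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Give all inner vertices label $b$.  The only arcs whose ends can
  differ are those at $a_{b-\tau}$, when this port has label $b-\tau$.
  Its feeding arcs have color $b-\tau$ and its list arcs have color $b$.
  In both cases the color is the label of the tail.

  (d) Take any inner vertex $w$.  The feeding arc $(a_b,w)$ forces
  $\ell(w)=c$, and then the feeding arc $(a_c,w)$ forces $\ell(a_c)=c$.

  (b) Suppose that three distinct labels extend to $\ell$.  By (d),
  $\ell(a_c)=c$ for all $c$.  The feeding arcs then impose nothing, and
  a list arc says exactly that its tail has a label from its list.
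  Suppose that $\ell(u)=\ell(v)=i$ for an edge $uv$ of $H$, and take the
  vertices created for $uv$ and $i$.  The arcs $(u,u')$ and $(v,v')$
  force $\ell(u')=\ell(v')=i$.  But $\ell(z)=j$ forces $\ell(u')=j$, and
  $\ell(z)=h$ forces $\ell(v')=h$.  So $\ell$ is a proper coloring of
  $H$.

  Conversely, let $\ell$ be a proper $3$-coloring of $H$, and consider
  $uv$ and $i$.  If $\ell(u)\ne i$, give label $j$ to $u'$ and $z$, and
  give $v'$ label $i$ if $\ell(v)=i$ and label $h$ otherwise.  If
  $\ell(u)=i$, then $\ell(v)\ne i$; give label $i$ to $u'$ and label $h$
  to $v'$ and $z$.  In both cases the lists and the four arcs are
  respected.

  (c) Give each vertex of $H$ the vector $(\frac13,\frac13,\frac13)$,
  and every other inner vertex the uniform distribution on its list.
  The head of an arc from step 1 has value $\frac12$ in both coordinates
  other than the color of the arc, while its tail has at most $\frac12$
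  in every coordinate.  So these arcs are respected, and so are the list
  arcs and the feeding arcs.
\end{proof}

\section{The lower bounds}\label{sec:lower}

Let $m\ge2$.  A \emph{point} is a vector $x\in\mathbb{Z}_{\ge0}^3$ with
coordinate sum $m$.  It is a \emph{boundary point} if one of its
coordinates is zero, and \emph{interior} otherwise.  There are $3m$
boundary points.  The points are the vertices of the standard
subdivision of a triangle into $m^2$ \emph{cells}, which we index by
vectors $s\in\mathbb{Z}_{\ge0}^3$.
\begin{itemize}
\item An \emph{upward} cell $s$ has coordinate sum $m-1$.  Its $c$th
  corner is $s+e_c$, and its sign is $+1$.
\item A \emph{downward} cell $s$ has coordinate sum $m-2$.  Its $c$th
  corner is $s+e_c+e_{c+1}$, and its sign is $-1$.
\end{itemize}
Sperner's lemma says that if the points are labeled so that
$\ell(x)\ne c$ whenever $x_c=0$, then some cell has three distinct
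labels on its corners.

Fix a cell $s$.  For a point $x$, let $A(x)=\{c:x_c>s_c\}$.  The
coordinates of $x-s$ sum to $1$ or $2$, so $A(x)$ has one or two
elements.  Define
\[
  \pi_s(x)=c\qquad\text{if } A(x)=\{c\}\text{ or }A(x)=\{c,c+1\}.
\]
Then $\pi_s$ gives label $c$ to the $c$th corner of $s$.  It satisfies
Sperner's condition, because $\pi_s(x)=c$ implies $x_c>s_c\ge0$.

\begin{lemma}\label{lem:pinwheel}
  On the corners of every cell $s'\ne s$, the labels $\pi_s$ have the
  form in Lemma~\ref{lem:gadget}(a), with $\tau$ the sign of $s'$.
\end{lemma}
\begin{proof}
  Let $\delta=s'-s\ne0$, and let $a_c$ be the $c$th corner of $s'$.

  Suppose that $s'$ is upward, so that the coordinates of $\delta$ sum
  to $0$ or $1$.  The set $B=\{c:\delta_c\ge1\}$ has one or two
  elements.  We have $A(a_c)=B+c$ if $\delta_c=0$, and $A(a_c)=B$
  otherwise.  If $B=\{b,b+1\}$, then $\delta_{b-1}<0$, and all corners
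  have label $b$.  If $B=\{b\}$, then $a_b$ and $a_{b+1}$ have label
  $b$, and $a_{b-1}$ has label $b$ or $b-1$.

  Suppose that $s'$ is downward, so that the coordinates of $\delta$ sum
  to $-1$ or $0$.  The set $B=\{c:\delta_c\ge0\}$ has one or two
  elements.  We have $A(a_c)=B-\{c-1\}$ if $\delta_{c-1}=0$, and
  $A(a_c)=B$ otherwise.  If $B=\{b\}$, then $\delta_b>0$, and all
  corners have label $b$.  If $B=\{b,b+1\}$, then $a_b$ and $a_{b-1}$
  have label $b$, and $a_{b+1}$ has label $b$ or $b+1$.
\end{proof}

Suppose that each cell $s$ is given a graph $H_s$, and that all these
graphs have the same numbers of vertices and edges.  Put a copy of
$\Gamma_\tau(H_s)$ in each cell $s$, where $\tau$ is its sign,
identifying $a_c$ with the $c$th corner.  Call the resulting digraph
$D_0$.  For each $c$, an interior point is the $c$th corner of exactly
one upward cell and exactly one downward cell.  By \eqref{eq:ports} it
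has $\beta=(6N,6N,6N)$.  So every vertex of $D_0$ other than the
boundary points is balanced.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  We compose $t$ instances of \textsc{$3$-coloring} that have equal
  numbers of vertices and equal numbers of edges.  (Malformed strings
  and graphs without vertices form classes of their own, which we map to
  fixed instances.)  Take $m=\lceil\sqrt t\,\rceil+1$, assign the
  instances to the cells so that each is used at least once, and form
  $D_0$.  Add terminals $t_1,t_2,t_3$, and treat each boundary point $x$
  as follows.  First, for each $c$ with $x_c=0$, add an arc
  $(x,t_{c+1})$ of color $c+2$.  It is respected exactly when
  $\ell(x)\ne c$.  Second, with $\beta(x)$ evaluated at this moment, add
  $\beta_c(x)-\min_b\beta_b(x)$ arcs $(t_c,x)$ of color $c$ for each
  $c$.  These arcs are always respected, and they make $x$ balanced.
  Let $D$ be the resulting balanced digraph.  We output its underlying
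  graph with $k=k(D)$.

  By \eqref{eq:ports}, the terminals have total degree $O(mN)$.
  Evaluate \eqref{eq:sum} at the labeling that gives label $1$ to all
  non-terminals.  An arc at a terminal contributes $0$ or $1$, and every
  other arc contributes $0$.  Thus $0\le k=O(\sqrt t\,N)$.

  Suppose that $H_s$ is $3$-colorable.  Label the points by $\pi_s$.
  This respects the arcs at the terminals.  It extends into the cell $s$
  by Lemma~\ref{lem:gadget}(b), and into all other cells by
  Lemmas~\ref{lem:pinwheel} and~\ref{lem:gadget}(a).  By
  Lemma~\ref{lem:balanced}, the resulting labeling has size $k$.  The
  same argument with Lemma~\ref{lem:gadget}(c) in place of (b) gives a
  fractional labeling of size $k$, whatever the instances are.  So
  $\ckr=k$.

  Conversely, a labeling of size at most $k$ respects all arcs, by
  Lemma~\ref{lem:balanced}.  It therefore satisfies Sperner's condition,
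  and some cell $s$ has three distinct labels on its corners.  By
  Lemma~\ref{lem:gadget}(b), $H_s$ is $3$-colorable.
  Theorem~\ref{thm:fg} completes the proof.
\end{proof}

The case $t=1$ is the NP-hardness claimed in the introduction.
Subdividing all edges changes neither the optimum nor $\ckr$, so both
results hold for simple unweighted graphs.

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
  Let $H^+=K_{2,3}$, and let $H^-$ be $K_4$ together with an isolated
  vertex.  Both have five vertices and six edges, and only $H^+$ is
  $3$-colorable.  Assign $H^-$ to each downward cell and either graph to
  each upward cell.  Take $D_0$ with the boundary points as terminals.
  Their total degree is $O(m)$.

  For an upward cell $s$, partition the boundary points according to
  $\pi_s$.  Merging each class into one terminal gives a balanced
  digraph $D_s$.  By \eqref{eq:ports}, $k(D_s)$ does not depend on the
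  assignment.  We claim that the minimum cut value of this partition
  equals $k(D_s)$ if and only if $H_s=H^+$.

  If $H_s=H^+$, then $\pi_s$ extends as in the previous proof.  For the
  converse, let $\ell$ agree with $\pi_s$ on the boundary and respect
  all arcs.  By Sperner's lemma and Lemma~\ref{lem:gadget}(b), there is
  a cell $s'$ with $H_{s'}=H^+$ whose $c$th corner has label $c$ for
  each $c$.  This cell is upward.  Now apply Lemma~\ref{lem:gadget}(d)
  to the upward cell $x-e_{c+1}$.  It shows that if $\ell(x)=c$ and
  $x_{c+1}>0$, then $\ell(x+e_c-e_{c+1})=c$.  Repeating this from
  $s'+e_c$, we reach a boundary point $x$ with $x_{c-1}=s'_{c-1}$ and
  $\pi_s(x)=\ell(x)=c$.  Then $c-1\notin A(x)$, that is,
  $s'_{c-1}\le s_{c-1}$.  This holds for all $c$, and $s$ and $s'$ have
  equal coordinate sums.  So $s'=s$, and the claim follows.

  The cut values thus determine which of the $2^{m(m+1)/2}$ assignments
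  was made, and we may take $m=\Theta(\kappa)$.  For the last assertion,
  a network with $r$ edges can be written down in $O(r\log(r+\kappa))$
  bits.
\end{proof}

\section{Paths from a terminal}\label{sec:paths}

We return to arbitrary $p$.  Call an instance \emph{reduced} if
$\sum_i d(t_i)\le2k$.  For a set $X$ with $X\cap T\subseteq\{t_i\}$, let
$\rho_i(X)$ be the least size of an isolating cut for $t_i$ that
contains $X$.  The function $\rho_i$ is monotone, and in a reduced
instance $\rho_i(X)\le\sum_{j\ne i}d(t_j)\le2k$.  The distance of $v$
from $t_i$ in the sense of \cite{ccf} is
$\rho_i(\{v\})-\rho_i(\emptyset)$.  We use the same increment along a
path.

\begin{definition}
  Let $v_0v_1v_2\cdots$ be a path with $v_0=t_i$.  Its edge
  $v_hv_{h+1}$ is a \emph{step} if $v_1,\dots,v_{h+1}$ are non-terminals
  and $\rho_i(\{v_0,\dots,v_{h+1}\})>\rho_i(\{v_0,\dots,v_h\})$.
\end{definition}

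In a reduced instance a path has at most $2k$ steps, and they can be
found by minimum cut computations.

For the analysis we fix a \emph{canonical} labeling $\ell$.  This is a
labeling of minimum size that, subject to this, minimizes
$\sum_v\ell(v)$.  A path from $t_i$ \emph{leads to} an edge $e$ if $e$
is its first edge leaving $V_i$.

\begin{lemma}\label{lem:step}
  Let $i<j$.  If a path from $t_i$ leads to an edge $e\in E(V_i,V_j)$,
  then $e$ is a step of this path or is incident to $t_j$.
\end{lemma}
\begin{proof}
  Let $v$ be the end of $e$ in $V_j$, and let $X\subseteq V_i$ consist
  of the vertices that precede $v$ on the path.  Suppose that
  $v\ne t_j$ and $\rho_i(X+v)=\rho_i(X)$.  Let $Y\supseteq X+v$ be an
  isolating cut for $t_i$ of this size.  As $Y\cap V_i$ is an isolating
  cut containing $X$, we have $d(Y\cap V_i)\ge d(Y)$.  Submodularity
  gives $d(Y\cup V_i)\le d(V_i)$.

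  For $h\ne i$, let $Y_h=Y\cap V_h$.  Moving $Y_h$ alone into $V_i$
  changes the size of $\ell$ by
  \[
    \Delta_h=w(Y_h,V_h-Y_h)-w(Y_h,V_i),
  \]
  so $\Delta_h\ge0$.  On the other hand,
  \[
    0\ge d(Y\cup V_i)-d(V_i)
    =\sum_{h\ne i}\big(w(Y_h,V-(Y\cup V_i))-w(Y_h,V_i)\big)
    \ge\sum_{h\ne i}\Delta_h .
  \]
  Hence $\Delta_j=0$.  Since $v\in Y_j$ and $i<j$, moving $Y_j$ into
  $V_i$ keeps the size and lowers the sum of the labels, a
  contradiction.
\end{proof}

It remains to find, without knowing $\ell$, a few paths that lead to its
crossing edges.  They come from the dual of the relaxation.  A
\emph{flow} $\varphi$ assigns a number to each orientation of each edge,
with $\varphi(u,v)=-\varphi(v,u)$.  We do not require conservation.  Let
$\varphi_1,\dots,\varphi_p$ range over the flows with values in
$[-\frac12,\frac12]$, and let $y_i(v)$ be the net outflow of $\varphi_i$
at $v$.  The size of a fractional labeling $x$ is the maximum over these
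flows of
\[
  \sum_{uv\in E}\sum_i\varphi_i(u,v)(x_{u,i}-x_{v,i})
  =\sum_v\sum_i y_i(v)\,x_{v,i}.
\]
By the minimax theorem,
\begin{equation}\label{eq:dual}
  \ckr=\max_{\varphi_1,\dots,\varphi_p}
  \Big(\sum_i y_i(t_i)+\sum_{v\notin T}\min_i y_i(v)\Big).
\end{equation}
We compute maximizing flows by linear programming and fix them.  Define
the \emph{slack} of a crossing edge $uv$ and of a non-terminal $v$ by
\[
  \sigma(uv)=\big(\tfrac12-\varphi_{\ell(u)}(u,v)\big)
            +\big(\tfrac12-\varphi_{\ell(v)}(v,u)\big),
  \qquad
  \sigma(v)=y_{\ell(v)}(v)-\min_i y_i(v).
\]
Both summands of $\sigma(uv)$ are nonnegative, and so is $\sigma(v)$.
In the sum $\sum_v y_{\ell(v)}(v)$, a crossing edge $e$ contributes
$1-\sigma(e)$ and every other edge contributes $0$.  With
\eqref{eq:dual}, this shows that the total slack is the size of $\ell$
minus $\ckr$.  In a positive instance it is at most $g$.

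For $i<j$, let $F_{ij}=\varphi_i-\varphi_j$, so that $|F_{ij}|\le1$.
Decompose $F_{ij}$ in the usual way into polynomially many weighted
paths and cycles.  They traverse edges only in the direction in which
$F_{ij}$ is positive, and the paths starting at a vertex have total
weight equal to the positive part of its net outflow.  Let
$\mathcal P_{ij}$ be the set of paths that start at $t_i$.  Their total
weight is at most $d(t_i)$.  For $e\in E(V_i,V_j)$, let
$\lambda(e)\le1$ be the total weight of the paths in $\mathcal P_{ij}$
that lead to $e$.

\begin{lemma}\label{lem:mass}
  In a positive instance,
  $\sum_{e\in E(V_i,V_j)}(1-\lambda(e))\le2g$ for all $i<j$.
\end{lemma}
\begin{proof}
  The definitions give three facts.
  \begin{enumerate}
  \item[(i)] An edge $uv$ with $u\in V_i$ and $v\in V_j$ has
    $F_{ij}(u,v)=1-\sigma(uv)$.
  \item[(ii)] An edge $uv$ with $u\in V_i$ and $v\notin V_i$ has
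    $F_{ij}(v,u)\le\frac12-\varphi_i(u,v)\le\sigma(uv)$.
  \item[(iii)] At a non-terminal $u\in V_i$, the net outflow of $F_{ij}$
    is $y_i(u)-y_j(u)\le\sigma(u)$.
  \end{enumerate}
  Consider a moment at which a path or cycle of the decomposition leaves
  $V_i$, other than the first such moment on a path from $t_i$.  The
  preceding stay in $V_i$ began either by entering $V_i$ along an edge
  or at a non-terminal where the path starts.  Different departures
  belong to different stays.  By (ii) and (iii), these departures have
  total weight at most the total slack, which is at most $g$.  By (i),
  \[
    \sum_{e\in E(V_i,V_j)}\big(1-\sigma(e)-\lambda(e)\big)\le g .
  \]
  The slacks in this sum add up to at most $g$ as well.
\end{proof}

\begin{lemma}\label{lem:integral}
  For each pair $i<j$, one can compute in polynomial time at most
  $d(t_i)$ paths from $t_i$ with the following property.  If the
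  instance is positive and $g=0$, then for each $e\in E(V_i,V_j)$ one of
  these paths leads to $e$.
\end{lemma}
\begin{proof}
  Orient each edge on which $F_{ij}$ is nonzero in its positive
  direction.  Let $A$ be the set of arcs that carry total weight $1$
  from $\mathcal P_{ij}$.  Consider the assignments of values in $[0,1]$
  to the arcs that equal $1$ on $A$ and have net outflow at most $0$ at
  every vertex except $t_i$.  The sum of the weighted paths in
  $\mathcal P_{ij}$ is such an assignment.  The constraint matrix is
  totally unimodular, so we can find an integral one.  Decompose it into
  cycles and at most $d(t_i)$ paths from $t_i$, and output the paths.

  Suppose that the instance is positive and $g=0$.  By
  Lemma~\ref{lem:mass}, every $e\in E(V_i,V_j)$ belongs to $A$ and is
  directed out of $V_i$.  By fact (ii), no arc enters $V_i$.  So $e$
  lies on no cycle, and the path that contains it leads to it.
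\end{proof}

\section{The kernels}\label{sec:kernels}

Both kernels begin with the following standard preprocessing.  The case
$k=0$ is trivial.  If the input has at most $k$ weighted edges, we cap
their weights at $k+1$, discard isolated vertices, and stop.  Otherwise
we contract all edges of weight more than $k$, answering ``NO'' if two
terminals get identified.  The remaining weights can now be expanded
into polynomially many parallel edges.

Next, for each $i$ in turn, we merge a minimum isolating cut into $t_i$,
which is safe by Theorem~\ref{thm:iso}.  Afterwards each $\{t_i\}$ is a
minimum isolating cut, so every labeling has size
$\frac12\sum_i d(V_i)\ge\frac12\sum_i d(t_i)$.  We answer ``NO'' unless
the instance is reduced.  Finally we discard isolated terminals, and
answer ``YES'' if fewer than two terminals remain.  Now $p\le2k$.  None
of these operations increases the gap.

\begin{figure}[ht]
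\centering
\fbox{\parbox{0.9\linewidth}{\small
  {\bf Algorithm kernel($G,T,k$)}\\
  {\sc input}: an instance with $k\le\ckr$.\\
  {\sc output}: an equivalent instance with at most $4pk^2$ edges.\\[1mm]
  0\quad preprocess the instance;\\
  1\quad let $M$ be the set of edges incident to terminals;\\
  2\quad compute optimal flows $\varphi_1,\dots,\varphi_p$ in
  \eqref{eq:dual};\\
  3\quad {\bf for} all $i<j$ {\bf do}\\
  \hspace*{8mm} compute the paths of Lemma~\ref{lem:integral} and add
  their steps to $M$;\\
  4\quad contract all edges outside $M$, and discard loops and isolated
  non-terminals;\\
  5\quad {\bf return} the resulting instance.
}}
\caption{The kernel for instances without a gap}
\label{fig:alg}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
  We use the algorithm in Figure~\ref{fig:alg}, which runs in polynomial
  time.  Contraction keeps a negative instance negative.  In a positive
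  instance, Lemmas~\ref{lem:integral} and~\ref{lem:step} show that $M$
  contains every crossing edge of the canonical labeling, so this
  labeling survives step 4.  The number of remaining edges is at most
  \[
    |M|\le2k+\sum_{i<j}2k\,d(t_i)\le2k+4(p-1)k^2\le4pk^2 .\qedhere
  \]
\end{proof}

When $g>0$, the paths may miss a few crossing edges.  To recover them we
use a version of the argument of Kratsch and Wahlstr\"om \cite{kw} with
truncated ranks; compare \cite{liu,wahlstrom}.  A \emph{network} is a
graph that consists of a vertex set $K$, its \emph{core}, and $\kappa$
further vertices of degree one, its \emph{leaves}, each adjacent to $K$.
For $X\subseteq K$, let $\mu(X)$ be the number of leaves adjacent to
$X$.  The network is \emph{$\alpha$-expanding} if
\[
  w(X,K-X)\ge\alpha\min\{\mu(X),\mu(K-X)\}
  \qquad\text{for all }X\subseteq K .
\]
The \emph{value} of an assignment of labels $1,\dots,p$ to the leaves is
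the least number of crossing edges over its extensions to $K$.

\begin{lemma}\label{lem:cover}
  Fix $p$.  Let $c\ge1$ be an integer and $q=\lfloor c+c/\alpha\rfloor$.
  In an $\alpha$-expanding network one can contract edges of the core so
  that at most $c\kappa(q+1)^{p-1}$ of them remain and every value that
  is at most $c$ is preserved.  The algorithm is randomized, has
  exponentially small error probability, and takes time polynomial in
  $q$ and the size of the network.
\end{lemma}
\begin{proof}
  We may assume $\kappa\ge1$.  Call a core edge \emph{essential} if, for
  some assignment of value at most $c$, it is crossing in every optimal
  extension.  Contracting an edge that is not essential preserves these
  values, and the network remains $\alpha$-expanding.  So it suffices to
  find at most $c\kappa(q+1)^{p-1}$ edges that include all essential
  ones.  We then contract another core edge, if there is one, and
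  repeat.

  Form a digraph whose nodes are the edges of the network, with arcs in
  both directions between any two edges that share an end.  Its sources
  are the $\kappa$ edges at the leaves.  For each core edge $e$, add a
  node $e'$ with no outgoing arcs and with an arc from every edge that
  contains an end of $e$.  Apply Theorem~\ref{thm:gammoid} with
  $r=\kappa$ and with $r=q+1$, over the same field.  Let $a_e$ and $b_e$
  be the two vectors of $e'$.  Give the core edges Vandermonde vectors
  $u_e$ of dimension $c$, any $c$ of which are independent.  The tensors
  \[
    z_e=u_e\otimes a_e\otimes b_e^{\otimes(p-1)}
  \]
  lie in a space of dimension $c\kappa(q+1)^{p-1}$.  We show that if $e$
  is essential, then $z_e$ is not spanned by the other tensors.  Any
  basis chosen among the tensors then gives the desired edges.

  Fix an assignment for which $e$ is essential and an optimal extension
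  of it.  Let $U$ and $R$ be the sets of core vertices and of leaves
  with some label $i$.  Let $Y$ be the largest minimizer of $d$ among
  the sets with $U\subseteq Y\subseteq K$, which is unique by
  submodularity.  Submodularity also gives
  \[
    d(Y\cup R)\le d(U\cup R)+d(Y)-d(U)\le d(U\cup R).
  \]
  Giving label $i$ to all of $Y$ therefore yields another optimal
  extension.  So $e$ has an end $v\notin Y$.

  Let $C$ be the set of edges leaving $Y$.  A maximum flow from the
  leaves to $Y$ saturates $C$.  By the maximality of $Y$, it can be
  augmented when $v$ is added as a sink.  Hence $C+e'$ is linked.  For a
  core edge $f$ with both ends in $U$, every path from a source to $f'$
  meets $C$, so $C+f'$ is not linked.  Thus there is a linear functional
  that vanishes on $a_f$ for all such $f$ but not on $a_e$.  If
  $\mu(U)\le\kappa/2$, then $\mu(U)\le c/\alpha$ by expansion, and
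  $|C|\le d(U)\le q$.  In this case the same holds for the vectors $b_f$
  and $b_e$.

  At most one label has $\mu(U)>\kappa/2$.  We can therefore match the
  $p$ labels with the last $p$ tensor factors, and choose for each label
  such a functional on its factor.  On the first factor, choose a
  functional that is nonzero on $u_e$ and vanishes on the vectors of the
  other crossing core edges, of which there are at most $c-1$.  The
  product of these functionals is nonzero on $z_e$ and zero on every
  other $z_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  After the preprocessing we apply Theorem~\ref{thm:sx} and discard
  isolated non-terminals.  The instance is still reduced, its gap has
  not grown, and it has $k^{O(1)}$ vertices and edges.  From here on we
  only contract edges, so a negative instance stays negative.  Assume
  that the instance is positive, with canonical labeling $\ell$.

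  \emph{Marking.}  For each pair $i<j$ with
  $\mathcal P_{ij}\ne\emptyset$, draw $\lceil2d(t_i)\ln(10k)\rceil$
  paths independently from $\mathcal P_{ij}$, with probabilities
  proportional to their weights.  Let $M$ consist of their steps and the
  edges at terminals.  Then $|M|=O(k^2\log k)$.  By
  Lemma~\ref{lem:step}, a crossing edge $e$ with $\lambda(e)\ge\frac12$
  is outside $M$ with probability at most $1/(10k)$.  By
  Lemma~\ref{lem:mass}, each pair $i<j$ has at most $4g$ edges with
  $\lambda(e)<\frac12$.  So, with probability at least $9/10$, at most
  $c=\lfloor2p^2g\rfloor+1$ crossing edges lie outside $M$.  Assume that
  this happens.

  \emph{Decomposition.}  We maintain a partition of $V-T$ into pieces,
  starting with a single piece, such that all edges between pieces are
  in $M$.  The network of a piece $K$ is $G[K]-M$ together with one leaf
  for each end in $K$ of an edge of $M$.  Let $\Lambda=\log_2(2|E|)$.
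  Apply Theorem~\ref{thm:lr} to $G[K]-M$ with the weights $\mu$.  If it
  finds a set $X$ with ratio at most $1/(6\Lambda)$, split $K$ into $X$
  and $K-X$, and add the edges between them to $M$.  When no piece is
  split any more, all networks are $\alpha$-expanding with
  $1/\alpha=O(\log^2k)$.

  To bound the growth of $M$, consider the potential
  $\sum_K\mu(K)\log_2\mu(K)$.  It is nonnegative and initially at most
  $2|M|\Lambda$.  Suppose that a split has sides of weights $a\le b$ and
  adds $\delta\le a/(6\Lambda)$ edges.  The new pieces have weights
  $a+\delta\le\frac7{12}(a+b)$ and $b+\delta\le a+b$.  As
  $\log_2\frac{12}7>\frac23$, the potential changes by at most
  \[
    2\delta\Lambda-\tfrac23a\le-2\delta\Lambda .
  \]
  So $|M|$ at most doubles.

  \emph{Contraction.}  Apply Lemma~\ref{lem:cover} to each network, with
  total error probability at most $1/10$, and perform its contractions
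  in $G$.  The networks have at most $2|M|$ leaves in total, and
  $q=O(c\log^2k)$.  So the number of remaining edges is
  \[
    O\big(|M|\cdot c\,q^{p-1}\big)
    =O\big(k^2(g+1)^p\log^{2p-1}k\big).
  \]

  It remains to exhibit a labeling of the contracted graph of size at
  most $k$.  In the network of a piece $K$, give each leaf the label
  that $\ell$ gives to its neighbor.  This assignment has value at most
  $c_K\le c$, where $c_K$ is the number of crossing edges of $\ell$ in
  $G[K]-M$.  So it has an extension with at most $c_K$ crossing edges in
  the contracted network.  Use these extensions on all pieces.  If an
  edge of $M$ is now crossing and was not crossing under $\ell$, then
  one of its ends has changed its label.  The leaf edge for that end is
  then crossing, and has been counted in its network.  Hence the new
  labeling is no larger than $\ell$.
\end{proof}

\end{document}
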